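# Beyond the square-root law for the linewidth of non-equilibrium 1D quasi-condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherence time of a one-dimensional condensate with Kardar-Parisi-Zhang (KPZ) phase dynamics has been predicted to grow with the system length as $L^{1/2}$. We show that this law fails in long systems, because the linewidth is not determined by the variance of the phase. For the KPZ equation, we prove that the linewidth, averaged over the dimensionless coupling, is at most of order $L^{-2/3}$. For the single-step lattice model of KPZ growth, we prove the sharp law $\tau_c\simeq 2.588\,L^{2/3}/(|\lambda|A^{4/3})$, where $\lambda$ is the nonlinearity and $A$ the phase variance per unit length. The cumulant approximation therefore overestimates the linewidth by a diverging factor. We also explain why simulations of shorter systems support it.

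## I. Introduction

A finite laser or condensate eventually forgets its phase, so its emission has a nonzero linewidth. For a single mode, the Schawlow-Townes theory gives a coherence time proportional to the photon number [1]. In an extended one-dimensional device the phase follows the KPZ equation [2], as observed in polariton lattices [3], and the dependence on size changes.

Amelio, Chiocchetta and Carusotto [4] studied this dependence through simulations and a scaling hypothesis, and obtained $\tau_c\propto L^{1/2}$. They conjectured that the phase becomes Gaussian at long times, so that the linewidth can be computed from its variance. The same finite-size regime has since been investigated in two dimensions [5]. The variance itself is well understood: its growth rate was computed by Brunet and Derrida [6], and its $L^{-1/2}$ scaling was proved by Dunlap, Gu and Komorowski [7].

The optical coherence, however, is the characteristic function of the phase. In this work we estimate its decay rate directly and find the exponent $2/3$ in place of $1/2$.

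The closest exact results concern the exclusion process. Derrida, Lebowitz and Appert [8] found its generating function for a real counting field, including a regime with exponent $5/3$. A formal continuation of that regime to an imaginary field suggests our law. Such a continuation does not identify the dominant eigenvalue, since the Perron-Frobenius theorem no longer applies. Prolhac [9] expanded the generating function over Bethe states at times of order $L^{3/2}$. Trofimova and Xu [10] studied the leading eigenvalues for real fields, under assumptions on the choice of Bethe roots. Here we control the whole spectrum at imaginary field, and we give a separate argument for the continuum equation.

Section II defines the linewidth. Section III states and proves the two results. Section IV compares them with the cumulant approximation, and Sec. V concludes.

## II. KPZ phase dynamics and the linewidth

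As in the phase description of Ref. [4], we neglect density fluctuations and vortices. On a ring of length $L$ the unwound phase obeys

$$\partial_t\phi=\nu\,\partial_x^2\phi+\frac\lambda2(\partial_x\phi)^2+\sqrt D\,\xi, \tag{1}$$

where $\xi$ is unit space-time white noise. The stationary profile is a Brownian bridge with variance $A=D/2\nu$ per unit length, so the spatial coherence length is $2/A$. In the steady state we define

$$g(t)=\big\langle e^{i[\phi(0,t)-\phi(0,0)]}\big\rangle,\qquad \Gamma=\frac1{\tau_c}=\liminf_{t\to\infty}\frac{-\ln|g(t)|}{t}. \tag{2}$$

The linewidth is $2\Gamma$. The cumulant approximation replaces $\Gamma$ by half the growth rate of the variance, which for large $L$ is [6]

$$\Gamma_2\simeq\frac{\sqrt\pi}{8}\,|\lambda|A^{3/2}L^{-1/2}. \tag{3}$$

Set $q=2\nu/\lambda$ and $\phi=qh$. When the Laplacian dominates the microscopic phase equation of Ref. [4], $|q|$ is the Henry factor $\alpha$. In units $q^2/A$ of length and $|q|^3/(|\lambda|A^2)$ of time, the Cole-Hopf solution of Eq. (1) is

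$$h=\ln Z,\qquad \partial_tZ=\tfrac12\partial_x^2Z+Z\xi, \tag{4}$$

on a ring of length $\mathcal L=AL/q^2$. We write $\tilde\Gamma(q,\mathcal L)$ for the rate (2) in these units. The stationary mean velocity is [6,11]

$$\frac1t\langle h(0,t)-h(0,0)\rangle=-\frac1{24}-\frac1{2\mathcal L}. \tag{5}$$

Below, $C,C_1,\dots$ denote absolute constants.

## III. Scaling of the linewidth

### A. The KPZ equation

**Theorem 1.** *There is a constant $C$ such that, for all $R>0$ with $R^2\mathcal L\ge C$ and $\mathcal L\ge CR$,*

$$\int_{-\infty}^{\infty}\frac{\tilde\Gamma(q,\mathcal L)}{R\cosh(\pi q/R)}\,dq\le C\,R^{5/3}\mathcal L^{-2/3}. \tag{6}$$

The weight in Eq. (6) is a probability density. By Markov's inequality, for all $q\in[R/2,R]$ outside a fraction $\varepsilon$, the rate in physical units satisfies

$$\Gamma\le \frac{C'}{\varepsilon}\,|\lambda|A^{4/3}L^{-2/3}.$$

Fatou's lemma also gives $\liminf_{L\to\infty}L^{2/3}\Gamma<\infty$ for almost every $q$. The asymptotic law $\tau_c\propto L^{1/2}$ is therefore false for almost every value of the coupling.

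To prove the theorem, we bound a negative moment of $Z$ by cutting the ring into independent strips. We then transfer the bound to imaginary order.

#### 1. A single strip

Let $Z_T$ be the Green function of Eq. (4) on the line, from the origin back to the origin in time $T$. Let $Z_T^w$ be the same quantity with absorbing walls at $\pm w$. The ratio $Z_T^w/Z_T$ is the quenched probability that the continuum directed polymer [12] stays between the walls. We use three known results.

- The variable $T^{-1/3}(\ln Z_T+T/24)$ converges in law as $T\to\infty$ [13].
- The maximal displacement of the polymer, divided by $T^{2/3}$, is tight for $T\ge1$ under the annealed law [14, Theorem 1.7(a)].
- If $f$ is a convex function of a Gaussian vector, then $r\mapsto\Phi^{-1}(\mathbb P(f\le r))$ is concave, where $\Phi$ is the normal distribution function. This is Ehrhard's inequality [15]. Its use for lower tails is due to Paouris and Valettas [16].

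The first two results provide $B,T_*\ge1$ such that, for $T\ge T_*$ and $w=BT^{2/3}$,

$$f=T^{-1/3}\big(\ln Z_T^w+T/24\big)\quad\text{satisfies}\quad \mathbb P(|f|<B)>0.9 .$$

Expand the noise in a smooth orthonormal basis, and define $f_M$ by replacing $Z_T^w$ with its conditional expectation given the first $M$ coefficients. By the Feynman-Kac formula, this expectation is a positive mixture of exponentials of affine functions of those coefficients. Hence $f_M$ is convex, and $f_M\to f$ almost surely by martingale convergence.

For large $M$, the concave function $\Phi^{-1}(\mathbb P(f_M\le r))$ is below $-1$ at $r=-B$ and above $1$ at $r=B$. It therefore lies below $r/B$ for all $r\le -B$. Letting $M\to\infty$ gives $\mathbb P(f<r)\le\Phi(r/B)$ in this range. Thus $\langle e^{-f}\rangle$ is bounded uniformly in $T\ge T_*$.

Now take a strip of width $2w+1$, with Green function $Z^{\rm str}(x,y)$ over time $T$ and central unit interval $I$. For $x,y\in I$, the strip contains the tube of half-width $w$ around the straight path from $y$ to $x$. By Galilean invariance, the partition function of this tube has the law of $e^{-(x-y)^2/2T}Z_T^w$. Define

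$$V=\frac T{24}+\int_I\!\int_I\ln Z^{\rm str}(x,y)\,dx\,dy .$$

Jensen's inequality then gives a constant $C_1\ge1$ with

$$\langle e^{-mV}\rangle\le C_1\qquad\text{for }0\le m\le T^{-1/3}. \tag{7}$$

#### 2. Many strips

We next use disjoint tubes, a standard device in first-passage percolation [17]. Set $T_0=\mathcal L/(12BR)$ and, for $t\ge T_0$,

$$k=\lceil t/T_0\rceil,\qquad T=t/k\in[T_0/2,T_0],\qquad K=\Big\lfloor\frac{\mathcal L}{3BT^{2/3}}\Big\rfloor .$$

For $C$ large, the hypotheses ensure $T\ge T_*$ and $K\ge1$. Then $K\ge\mathcal L/(6BT^{2/3})$, which implies $2R/K\le T^{-1/3}$.

Place $K$ disjoint strips on the ring, with central intervals $I_i$, and cut $[0,t]$ into $k$ blocks. The resulting boxes carry independent copies $V_{ij}$ of $V$. Discarding the paths that leave strip $i$ and applying Jensen's inequality, we get

$$\int_{I_i}h(x,jT)\,dx\ \ge\ \int_{I_i}h(x,(j-1)T)\,dx+V_{ij}-\frac T{24}.$$

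Let $X=h(0,t)-h(0,0)+t/24$. Summing over $j$ and averaging over $i$ yields

$$X\ge\frac1K\sum_{i,j}V_{ij}+G_t-G_0,\qquad G_t=h(0,t)-\frac1K\sum_i\int_{I_i}h(x,t)\,dx .$$

By stationarity, each of $G_0$ and $G_t$ is a centered Gaussian variable of variance at most $\mathcal L/4$. Hölder's inequality with exponents $(2,4,4)$ and Eq. (7) give

$$\ln\langle e^{-RX}\rangle\le\tfrac12Kk\ln C_1+R^2\mathcal L\le C_2\,t\,R^{5/3}\mathcal L^{-2/3}+R^2\mathcal L. \tag{8}$$

#### 3. From real to imaginary order

The function $F(s)=\langle e^{-sX}\rangle$ is bounded and continuous for $0\le\operatorname{Re}s\le R$, and analytic in the interior. The subharmonic function $\ln|F|$ is bounded above by its Poisson integral, which is Hirschman's form of the three-lines theorem [18]:

$$\ln F(R/2)\le\int_{-\infty}^\infty\frac{\ln|F(iq)|+\ln|F(R+iq)|}{2R\cosh(\pi q/R)}\,dq .$$

Equation (5) gives $\langle X\rangle\le0$, so $F(R/2)\ge1$. Also $|F(R+iq)|\le F(R)$, and $|F(iq)|$ is $|g(t)|$ at coupling $q$. Therefore

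$$\int_{-\infty}^\infty\frac{-\ln|g(t)|}{R\cosh(\pi q/R)}\,dq\le\ln F(R).$$

The integrand is nonnegative. We insert Eq. (8), divide by $t$ and apply Fatou's lemma to obtain Eq. (6). ∎

### B. Exact linewidth on the lattice

For a two-sided result we turn to the single-step model. There are $L=2N$ sites on a ring, neighboring phases differ by $\pm\theta/2$, and each local minimum rises by $\theta$ at unit rate. We take $0<\theta\le\pi$. On the infinite lattice, a mean slope $m$ gives the velocity $\theta/4-m^2/\theta$. The KPZ parameters at zero slope are thus

$$A=\theta^2/4,\qquad |\lambda|=2/\theta .$$

The downward steps form a totally asymmetric exclusion process with $N$ particles, whose steady state is uniform. Let $M(\zeta)$ be its generator with the jumps across one bond weighted by $\zeta$. Then

$$g(t)=\langle1|e^{tM(\zeta)}|\text{uniform}\rangle,\qquad \zeta=e^{i\theta}.$$

Let $-\Gamma_*$ be the largest real part of an eigenvalue of $M(e^{i\theta})$. Clearly $\Gamma\ge\Gamma_*$.

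**Theorem 2.** *As $AL\to\infty$, uniformly in $0<\theta\le\pi$,*

$$\Gamma_*=\big[1+o(1)\big]\,\frac{\sqrt3\,(3\pi)^{2/3}}{20}\,\frac{|\lambda|A^{4/3}}{L^{2/3}} . \tag{9}$$

*The same formula holds for $\Gamma$ whenever $e^{i\theta}$ is transcendental, a condition that excludes only countably many $\theta$.*

For the proof, define $\kappa$ by $\theta=\frac4{3\pi}N\kappa^3$. In the stated limit $N\kappa^2\to\infty$ and $N\kappa^5\to0$, and Eq. (9) becomes

$$\Gamma_*\simeq\frac{\sqrt3}{30\pi}N\kappa^5. \tag{10}$$

#### 1. Parametrization of the spectrum

The Bethe equations and the eigenvalue are [8,19,20]

$$(1-U_j^2)^N=-4^N\zeta\prod_{k=1}^N\frac{U_k-1}{U_k+1}\equiv Y,\qquad E=\frac12\sum_{j=1}^N(U_j-1), \tag{11}$$

with distinct $U_j\ne\pm1$. The Appendix shows that, for each $N$ and all but finitely many $\zeta$, every eigenvalue has this form. Since the spectrum is continuous in $\zeta$, it suffices to bound such eigenvalues.

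Write the $N$th roots of $Y$ as $z_j=e^{a+i\varphi_j}$, where the $\varphi_j\in(-\pi,\pi]$ have spacing $2\pi/N$. Put $u_j=\sqrt{1-z_j}$ with $\operatorname{Re}u_j\ge0$. On a branch cut we take the limit $\varphi_j\to0^+$.

A solution selects $N$ of the numbers $\pm u_j$. Set $n_j=0$ if only $u_j$ is selected, $n_j=2$ if only $-u_j$ is selected, and $n_j=1$ if both or neither are. A selected root at zero counts as $n_j=0$. The cases "both" and "neither" occur equally often, so $\sum_j n_j$ is even.

Let $u_j=\tanh\eta_j$, where $\eta_j=\eta_j'+i\eta_j''$ with $\eta_j'\ge0$ and $|\eta_j''|\le\pi/2$. From $|\cosh\eta_j|^2=e^{-a}$ we obtain

$$\operatorname{Re}u_j=\tfrac12e^a\sinh2\eta_j',\qquad \sin^2\eta_j''=\sinh^2\eta_j'+1-e^{-a}. \tag{12}$$

Using $\prod_j(u_j^2-1)=-Y$, Eq. (11) becomes

$$\zeta=e^S,\qquad S=S_0-2\sum_jn_j\eta_j,\qquad E=E_0-\frac12\sum_jn_ju_j, \tag{13}$$

where $S_0=2\sum_j\ln\frac{1+u_j}2$ and $E_0=\frac12\sum_j(u_j-1)$. For $\zeta=e^{i\theta}$ it follows that

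$$\operatorname{Re}S=0,\qquad|\operatorname{Im}S|\ge\theta. \tag{14}$$

The integrals of $\ln\frac{p^2+u^2}{p^2+1}$ over $p>0$, against $dp$ and $dp/(1+p^2)$, equal $\pi(u-1)$ and $\pi\ln\frac{1+u}2$. Substitute $e^v=1+p^2$ and define $\Lambda(v)=\sum_j\ln(1-z_je^{-v})$. Then

$$S_0=\frac1\pi\int_0^\infty\frac{\Lambda(v)\,dv}{\sqrt{e^v-1}},\qquad E_0=\frac1{4\pi}\int_0^\infty\frac{\Lambda(v)\,e^v\,dv}{\sqrt{e^v-1}}. \tag{15}$$

Let $\epsilon(s)=-\ln(1-e^{-s})$. Since $e^\Lambda=1-Ye^{-Nv}$,

$$|\operatorname{Re}\Lambda(v)-N(a-v)_+|\le\epsilon(N|v-a|). \tag{16}$$

For $v>a$, the power series of the logarithm gives $|\Lambda|\le\epsilon(N(v-a))$. For $v<a$ we have $|\operatorname{Im}\Lambda|\le2\pi$. Indeed, $\operatorname{Im}\Lambda$ is a sum of equally spaced values of $\arg(1-e^{a-v+i\varphi})$, which has zero mean and increases from $-\pi$ to $\pi$ on $0<\varphi<2\pi$.

Rescaling $v$ by $N$ shows that, uniformly in $a$,

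$$\int_0^\infty\epsilon(N|v-a|)\,|1-e^{v-a}|^l\,\frac{dv}{\sqrt v}=O(N^{-l-1/2}),\qquad l=0,1. \tag{17}$$

#### 2. Lower bound on every decay rate

**The case $a\le0$ cannot occur.** Here Eqs. (15)–(17) give $S_0=O(N^{-1/2})$, and Eq. (14) gives $\sum n_j\eta_j'=O(N^{-1/2})$. Equation (12) then implies $|\eta_j''|\le C\eta_j'$ whenever $n_j>0$. Hence $|\operatorname{Im}S|=O(N^{-1/2})=o(\theta)$, contradicting Eq. (14).

**Slow modes involve only small roots.** Let $a>0$. Equations (12)–(15) give the identity

$$-e^{-a}\operatorname{Re}E=\frac1{4\pi}\int_0^\infty\operatorname{Re}\Lambda\,\frac{1-e^{v-a}}{\sqrt{e^v-1}}\,dv+\frac14\sum_jn_j(\sinh2\eta_j'-2\eta_j').$$

Gershgorin's theorem gives $\operatorname{Re}E\le0$ for $|\zeta|=1$. With Eqs. (16) and (17), this yields

$$-\operatorname{Re}E\ge N\,d(a)+\frac13\sum_jn_j\eta_j'^{\,3}-O(N^{-3/2}), \tag{18}$$

where

$$d(a)=\frac1{4\pi}\int_0^a\frac{(a-v)(1-e^{v-a})}{\sqrt{e^v-1}}\,dv .$$

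The function $d$ is increasing, and $d(a)\simeq\frac4{15\pi}a^{5/2}$ for small $a$.

We may assume $-\operatorname{Re}E\le N\kappa^5$, since otherwise the required bound already holds. Equation (18) then forces $a=O(\kappa^2)$ and $\sum n_j\eta_j'^{\,3}=O(N\kappa^5)\to0$. By Eq. (12), all $\eta_j$ with $n_j>0$ tend to zero uniformly.

For these $j$, set $x_j+iy_j=\omega(\eta_j)$, where $\omega(\eta)=\sqrt{2\ln\cosh\eta}=\eta+O(\eta^3)$. This function is odd and has real Taylor coefficients, so $x_j=\eta_j'[1+o(1)]$ and $y_j=\eta_j''[1+o(1)]$. Since $\omega(\eta_j)^2=-a-i\varphi_j$,

$$y_j^2-x_j^2=a,\qquad 2x_jy_j=-\varphi_j,\qquad |y_j|=\operatorname{Re}\sqrt{a+i\varphi_j}. \tag{19}$$

The real part of the constraint (14), together with Eq. (18), now gives

$$\sum n_jx_j=\frac{2N}{3\pi}a^{3/2}+o(\theta),\qquad -\operatorname{Re}E\ge\frac{4N}{15\pi}a^{5/2}+\frac13\sum n_jx_j^3-o(N\kappa^5). \tag{20}$$

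Moreover $\sum n_j|y_j|=O(\theta)$. Terms with $x_j\ge\kappa$ have $|y_j|\le Cx_j$. The others have $|y_j|=O(\kappa)$ and $\varphi_j=O(\kappa^2)$, so there are only $O(N\kappa^2)$ of them.

Since $\operatorname{Im}S_0=O(\kappa+N^{-1/2})=o(\theta)$, Eq. (14) gives $2|\sum n_jy_j|\ge\theta-o(\theta)$. Equations (19) and (20) are unchanged if all $y_j$ and $\varphi_j$ change sign, so we may suppose that

$$-\sum n_jy_j\ge\theta/2-o(\theta). \tag{21}$$

**Optimization over the occupations.** Take $b=\frac{\sqrt3}2\kappa^2$. By Eq. (19),

$$\frac{x_j^3}3+\frac{a\,x_j}3+\frac{b\,y_j}6=\frac{y_j\,(b-\varphi_j)}6 .$$

Because $x_j\ge0$, the right side can be negative only when $0\le\varphi_j<b$. Using $n_j\le2$, and bounding the error of the Riemann sum by the total variation of the summand, we find

$$\begin{aligned}\sum_jn_j\frac{y_j(b-\varphi_j)}6&\ge-\frac N{6\pi}\int_0^b(b-\varphi)\operatorname{Re}\sqrt{a+i\varphi}\;d\varphi-O(\kappa^3)\\&=\frac{2N}{45\pi}\Big[\operatorname{Re}(a+ib)^{5/2}-a^{5/2}\Big]-O(\kappa^3).\end{aligned}$$

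We combine this with Eqs. (20) and (21). The terms in $a^{5/2}$ cancel, since $\frac4{15}-\frac29-\frac2{45}=0$. What remains is

$$-\operatorname{Re}E\ge\frac{b\,\theta}{12}+\frac{2N}{45\pi}\operatorname{Re}(a+ib)^{5/2}-o(N\kappa^5).$$

On $a\ge0$, the derivative $\frac52\operatorname{Re}(a+ib)^{3/2}$ changes sign once, from negative to positive, at $a+ib=\kappa^2e^{i\pi/3}$. The minimum of $\operatorname{Re}(a+ib)^{5/2}$ is therefore $-\frac{\sqrt3}2\kappa^5$. Hence

$$-\operatorname{Re}E\ge\Big[\frac{\sqrt3}{18\pi}-\frac{\sqrt3}{45\pi}-o(1)\Big]N\kappa^5=\Big[\frac{\sqrt3}{30\pi}-o(1)\Big]N\kappa^5 .$$

This proves the lower bound in Eq. (10), for both $\Gamma_*$ and $\Gamma$.

#### 3. A mode that attains the bound

We still need an eigenvalue with this decay rate and with nonzero weight in $g(t)$. Write the Laplace transform of $g$ as

$$\langle1|[p-M(\zeta)]^{-1}|\text{uniform}\rangle=\frac{P(p,\zeta)}{Q(p,\zeta)},$$

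where $P$ and $Q$ are coprime polynomials with rational coefficients and $Q$ divides $\det[p-M(\zeta)]$. For $\zeta>0$ the Perron eigenvalue is a zero of $Q$, because its left and right eigenvectors are positive.

Choose all $n_j=0$ and $Y=-e^{NW}$ with $W$ real, so that $\Lambda(v)=\ln(1+e^{N(W-v)})$. This is the branch of Ref. [8]. Then $E_0(W)$ is an eigenvalue of $M(e^{S_0(W)})$, and $(E_0,S_0)\to(0,0)$ as $W\to-\infty$. Since zero is a simple eigenvalue of $M(1)$, $E_0$ is the Perron eigenvalue for sufficiently negative $W$. The identity

$$Q\big(E_0(W),e^{S_0(W)}\big)=0 \tag{22}$$

therefore holds for all real $W$, and it persists under analytic continuation.

By Eq. (15), $\pi S_0$ and $4\pi(E_0-S_0/4)$ are the integrals of $\Lambda$ against $H(v)=(e^v-1)^{\mp1/2}$. For $W>0$,

$$\begin{aligned}\int_0^\infty\Lambda H\,dv={}&N\int_0^W(W-v)H(v)\,dv+\int_0^W\ln\big(1+e^{-N(W-v)}\big)H(v)\,dv\\&+\int_0^\infty\ln\big(1+e^{-Nv}\big)H(W+v)\,dv .\end{aligned}$$

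With straight contours, the right side is analytic for $|\arg W|<2\pi/5$ and $0<|W|<1$. When $N|W|\ge1$, its last two terms are $O(|W|^{\mp1/2}/N)$. Setting $W=\kappa^2\sigma$, we obtain, locally uniformly in the sector,

$$\frac{S_0}\theta\to\sigma^{3/2},\qquad\frac{E_0-S_0/4}{N\kappa^5}\to\frac{\sigma^{5/2}}{15\pi}.$$

Hurwitz's theorem gives a solution of $S_0=i\theta$ with $\sigma\to e^{i\pi/3}$. At this point

$$\operatorname{Re}E_0\simeq-\frac{\sqrt3}{30\pi}N\kappa^5 .$$

By Eq. (22), $E_0$ is an eigenvalue of $M(e^{i\theta})$. This proves Eq. (10).

Finally, the resultant of $P$ and $Q$ with respect to $p$ is a nonzero polynomial in $\zeta$ with rational coefficients. It cannot vanish at a transcendental $\zeta$. For such $\zeta$, $E_0$ is a pole of the Laplace transform of $g$, so $\Gamma\le-\operatorname{Re}E_0$. ∎

## IV. Higher cumulants and the cumulant approximation

Reference [4] justified the cumulant approximation by the decay of the skewness at long times. The skewness does decay, but this is not sufficient. In the scaling regime, the $k$th cumulant of the phase increment, for $k\ge2$, grows as [8]

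$$c_k\,t\,|\lambda|A^{1/2}L^{-3/2}(AL)^{k/2},$$

with universal coefficients $c_k$. The skewness thus falls as $t^{-1/2}$, while the higher even cumulants still contribute to $\ln|g(t)|$ at order $t$. Their relative size is set by $AL$ and does not decrease with time.

In the lattice model, Eqs. (3) and (9) give

$$\Gamma/\Gamma_2\simeq1.744\,(AL)^{-1/6},$$

so the two asymptotic laws cross at $AL\approx28$.

The branch used in Sec. III B 3 connects the two laws. At fixed $NW$, Eq. (15) reduces to the Derrida-Lebowitz function $G(\beta)$, given parametrically by $\beta=-\mathrm{Li}_{3/2}(-e^{NW})$ and $G=-\mathrm{Li}_{5/2}(-e^{NW})$. The decay rate of this branch is

$$-\frac{|\lambda|\sqrt A}{\sqrt{8\pi L^3}}\operatorname{Re}G\big(i\sqrt{2\pi AL}\big)=\Gamma_2\,\big[1-0.004\,AL+\dots\big].$$

Theorem 2 shows that this branch gives the linewidth as $AL\to\infty$. We have not proved that it dominates at every intermediate value of $AL$.

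The small first correction accounts for the numerical success of the cumulant approximation. In the notation of Ref. [4], the parameters of its Fig. 1 give $A\sim(\phi^*)^2/l^*\approx0.03/l^*$. The correction is then about one percent at $L=100\,l^*$, and the two laws cross only at $L\sim10^3\,l^*$. The square-root law describes this intermediate range of sizes.

## V. Conclusions

The long-time linewidth of a KPZ quasi-condensate is not set by the phase diffusion constant once the system is much longer than its coherence length. For the continuum equation we proved an upper bound of order $L^{-2/3}$, averaged over the coupling, which rules out the asymptotic square-root law. For the single-step model we proved

$$\tau_c\simeq\frac{20}{\sqrt3\,(3\pi)^{2/3}}\,\frac{L^{2/3}}{|\lambda|A^{4/3}}.$$

Universality suggests that this formula also holds for the continuum equation, where the matching lower bound on $\Gamma$ remains open. It would change the dependence on the Henry factor from $[\alpha/(1+\alpha^2)]^{3/2}$, found in Ref. [4], to $[\alpha/(1+\alpha^2)]^{4/3}$. Our results concern the asymptotic decay rate. Observing it will also depend on the weight of the exponential tail and on the rate of phase slips, neither of which is estimated here.

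## Appendix: Bethe eigenvalues

For any solution of Eq. (11), the vector with components

$$\psi(x_1,\dots,x_N)=\det\Big[\Big(\frac{U_j+1}{U_j-1}\Big)^{k}\Big(\frac2{1+U_j}\Big)^{x_k}\Big]_{j,k},\qquad 1\le x_1<\dots<x_N\le L,$$

satisfies $M(\zeta)\psi=E\psi$ [20, Sec. 2]. It is nonzero, because its component at $x_k=k$ is a nonzero multiple of a Vandermonde determinant in the distinct numbers $2/(U_j-1)$. Completeness of the Bethe ansatz is studied in Ref. [21]. We need only a generic version, which has a short proof.

Set $\zeta=\delta^{-L}$ and $c_j=2/[\delta(1+U_j)]$. Equation (11) becomes

$$c_j^L=(-1)^{N-1}\prod_k\frac{1-\delta c_j}{1-\delta c_k}.$$

At $\delta=0$, every choice of $N$ distinct roots of $c^L=(-1)^{N-1}$ is a nondegenerate solution. All $\binom LN$ choices extend to small $\delta$ by the implicit function theorem. After their components are multiplied by $\delta^{-\sum_k x_k}$, the corresponding vectors converge to the Slater determinants $\det[c_j^{x_k}]$, which form a basis. Thus every eigenvalue has the form (11) when $|\zeta|$ is large.

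By Chevalley's theorem, the pairs $(E,\zeta)$ arising from Eq. (11) form a constructible set. The polynomial $\det[E-M(\zeta)]$ is monic in $E$, so each irreducible component of its zero set has infinitely many points with large $|\zeta|$. An infinite constructible subset of an irreducible curve omits only finitely many points. Hence Eq. (11) gives the whole spectrum for all but finitely many $\zeta$.
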